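# Rigidity of the embedding diagrams of the Schwarzschild wormhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a constant Kruskal time slice of the Schwarzschild wormhole is smoothly and isometrically immersed in $\mathbb R^3$, and one end is a graph whose contour lines are ovals, then the immersion is the usual surface of revolution. No symmetry, rate of decay, or closeness to that surface is assumed. After the wormhole pinches off, such an immersion exists exactly down to the radius found by Collas and Klein for surfaces of revolution, and no smooth immersion of any kind reaches the singularity.

## 1. Introduction

The best known picture of a black hole dates from 1916. In units with $G=c=1$, the Schwarzschild line element is

$$-\Big(1-\frac{2m}{r}\Big)dt^2+\Big(1-\frac{2m}{r}\Big)^{-1}dr^2+r^2d\Omega^2, \tag{1}$$

and Flamm [1] observed that its equatorial plane at fixed $t$ is isometric to half of the paraboloid $z^2=8m(r-2m)$. The whole paraboloid became the bridge of Einstein and Rosen [2]. Using the coordinates of Kruskal and Szekeres [3], Fuller and Wheeler [4] then showed that the bridge forms, widens, and pinches off.

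Collas and Klein [5] computed the stages of this process as surfaces of revolution in $\mathbb R^3$. They found that a slice of constant Kruskal time $v_0$ embeds completely if $|v_0|\le1$, but only for $r\ge 2m\ln v_0^2$ if $|v_0|>1$. Other slices and spacetimes are treated in a similar way in [6, 7]. In all of this work rotational symmetry is assumed. A symmetric metric may have asymmetric embeddings, so two questions remain. Does the geometry determine the picture? Is the bound on $r$ more than a limitation of the ansatz?

Rigidity is well understood for positive curvature (see [8]), but the wormhole is negatively curved, and its embedding equations are hyperbolic. Nirenberg [9] proved rigidity for certain closed surfaces with negatively curved parts, under a hypothesis on their asymptotic curves. Ghomi, Qiu, Raffaelli and Zhang [10] recently showed that this hypothesis cannot be dropped. For black hole data, Romano and Price [11] imposed Flamm's surface on a large circle and integrated inward numerically, and Chan and Treibergs [12] found obstructions for nonpositively curved surfaces with one end. We know of no uniqueness theorem for the wormhole that does not assume symmetry or prescribe Cauchy data.

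In this article we answer both questions for all immersions that look like a funnel far away. We ask only that one end be a graph whose contour lines are ovals. The ovals may be arbitrarily eccentric, and the height may grow at any rate. The proof uses several classical devices: support functions and polar bodies [13], identities of Minkowski and Pohozaev type, De Giorgi's iteration, and Carleman's weighted estimates.

Section 2 recalls the geometry of the slices. In Sec. 3 we state the main theorem and derive the equations of a funnel. The proof occupies Secs. 4 to 7, where we bound the growth of the contours, show that they become round, show that they are exactly round far out, and continue the symmetry inward. Section 8 applies the theorem to constant Kruskal times, and Sec. 9 contains concluding remarks.

## 2. Kruskal coordinates

We take $m=1$. In Kruskal coordinates the metric (1) is

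$$\frac{32}{r}e^{-r/2}(-dv^2+du^2)+r^2d\Omega^2,\qquad u^2-v^2=\Big(\frac r2-1\Big)e^{r/2}. \tag{2}$$

A function $v(u)$ with $|v'|<1$ defines a spacelike slice. If $s$ is radial arc length, its equatorial surface has metric and Gauss curvature

$$ds^2+r(s)^2d\phi^2,\qquad K=-\frac1r\frac{dw}{ds},\qquad\text{where } w=\frac{dr}{ds}. \tag{3}$$

Differentiating the second relation in Eq. (2) gives

$$w^2=\frac{2e^{-r/2}(u-vv')^2}{r(1-v'^2)}=1-\frac{2\mu}{r},\qquad \mu=1-e^{-r/2}\,\frac{(v-uv')^2}{1-v'^2}. \tag{4}$$

We say that any metric of the form (3) has a *Schwarzschild end* if $r\to\infty$ as $s\to\infty$, and $w^2=1-2\mu/r$ with $(d/dr)^j(\mu-1)=O(r^{-1-j})$ for all $j\ge0$. Slices of constant $v$ have such ends, as do the hyperbolic slices of [5]. Writing $\kappa=-K$, we then have

$$w=1-\frac1r+O(r^{-2}),\qquad \kappa=r^{-3}+O(r^{-4}),\qquad s=r+O(\ln r). \tag{5}$$

Where $|w|<1$, the metric is realized by the surface of revolution of [5],

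$$X_0=\Big(r\cos\phi,\ r\sin\phi,\ \int\sqrt{1-w^2}\,ds\Big). \tag{6}$$

## 3. Embedding wormholes as funnels in $\mathbb R^3$

Smooth means $C^\infty$, and an *oval* is a smooth simple closed plane curve with nowhere vanishing curvature. We write points of $\mathbb R^3$ as $(x,z)\in\mathbb C\times\mathbb R$.

An immersion is a *funnel* at an end if, after a rigid motion, it maps a neighborhood of that end diffeomorphically onto the graph of a function $z(x)$ with the following properties. The function is defined on and outside an oval, is constant on that oval, has no critical points, and has ovals as its level sets. We call these level sets the *contours*. At a Schwarzschild end, $X_0$ is a funnel.

**Theorem.** *Let $(s_-,\infty)\times S^1$, with $s_-\ge-\infty$, carry a smooth metric (3) with a Schwarzschild end, and suppose that $K$ does not vanish to infinite order on any parallel. Let $(s_1,\infty)$ be the largest interval of this form on which $|w|<1$. If $X$ is a smooth isometric immersion in $\mathbb R^3$ that is a funnel at this end, then*

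*(a) $X=X_0$ for $s>s_1$, up to an isometry of $\mathbb R^3$;*

*(b) if $s_1>s_-$, then $K(s_1)=0$.*

Below, $c$ and $C$ are positive constants that may depend on $X$. The notation $A\asymp A'$ means $cA'\le A\le CA'$, and $\oint$ is an integral over a full period.

Reflect so that $z$ increases outward, with range $[z_0,z_1)$, where $z_1\le\infty$. Start at a contour beyond which $\kappa\asymp r^{-3}$, and put $x=0$ inside it. Let $H(z,\theta)>0$ be the support function of the contour at height $z$, in the direction $e^{i\theta}$. Then

$$x=(H+iH_\theta)e^{i\theta},\qquad \rho=H+H_{\theta\theta}>0,\qquad H_z=\cot\alpha>0. \tag{7}$$

Here $\rho$ is the radius of curvature of the contour and $\alpha$ is the inclination of the tangent plane.

The vectors $E_1=(e^{i\theta}\cos\alpha,\sin\alpha)$ and $E_2=(ie^{i\theta},0)$ form an orthonormal tangent frame, with

$$X_\theta=\rho E_2,\qquad X_z=\frac{E_1}{\sin\alpha}+H_{z\theta}E_2 .$$

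The area element is $dA=\rho\,dz\,d\theta/\sin\alpha$. The connection form is $dE_1\cdot E_2=\cos\alpha\,d\theta$, and its exterior derivative is $\kappa\,dA$. Thus

$$(\cos\alpha)_z=\frac{\kappa\rho}{\sin\alpha}. \tag{8}$$

In particular $\alpha$ decreases with $z$, and $H$ is convex in $z$. The Gauss–Bonnet theorem, applied between a contour and a distant parallel, gives

$$\oint(1-\cos\alpha)\,d\theta=\int_{\text{above the contour}}\kappa\,dA. \tag{9}$$

To locate the contours in the intrinsic geometry, write $r\partial_s=PE_1+TE_2$, so that $r^2=P^2+T^2$. The covariant derivative of $r\partial_s$ is $w$ times the identity. Hence

$$P_z=\frac{w}{\sin\alpha},\qquad P_\theta=T\cos\alpha,\qquad T_\theta=w\rho-P\cos\alpha. \tag{10}$$

Each contour satisfies two closing conditions. Choose the sign of $\phi$ so that $(\partial_s,\partial_\phi)$ is oriented like $(E_1,E_2)$. Then $d\phi=P\rho\,r^{-2}d\theta$ along a contour, so

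$$\oint\frac{P\rho}{r^2}\,d\theta=2\pi. \tag{11}$$

Next, integrate $\partial_\theta[(P+iT)e^{i\theta}]$ over a period. Using Eq. (10) and $\oint\rho e^{i\theta}d\theta=0$, we obtain

$$\oint e^{i\theta}(P+iT)(1-\cos\alpha)\,d\theta=\oint e^{i\theta}(1-w)\rho\,d\theta. \tag{12}$$

## 4. Growth of the contours

In this section we show that $\min_\theta H\asymp z^2$. Translate vertically so that $z_0>0$ and $H\le zH_z$ at $z=z_0$. By convexity in $z$, this inequality persists. Thus

$$\lambda=\tan\alpha=\frac1{H_z},\qquad a=\frac1H,\qquad \zeta=\frac{\lambda H}{z}\qquad\text{satisfy}\qquad 0<\zeta\le1. \tag{13}$$

The function $a$ is the radial function of a convex body $B=B_z$, the polar body of the contour [13]. Let $\omega$ be the polar angle of $x$. Then $|\omega-\theta|<\pi/2$, and $H\rho\,d\theta=|x|^2d\omega$ along a contour. The support function of $B$ is $h(\omega)=1/|x|$, and its perimeter is $V=\oint h\,d\omega$. For any arc $\mathcal S$, the integral $\int_{\mathcal S} h\,d\omega$ equals the integral of $|x|^{-3}$ over the points outside the contour with $\omega\in\mathcal S$.

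Since $\lambda$ is bounded, $r\asymp|x|$. Equation (8) becomes

$$(\lambda^3)_z=-\frac{3f\rho}{|x|^3},\qquad f=\frac{\kappa|x|^3}{\cos^4\alpha}\asymp1. \tag{14}$$

By Eq. (9), $J=\oint\lambda^2d\theta$ tends to zero as $z\to z_1$.

We begin with a lower bound for $B$. Fix any direction and call it $\theta=0$. Let $B(\beta)$ be the part of $B$ with $\beta\le|\theta|\le\pi$, and let $a^*(\beta)$ be the maximum of $a$ in these directions.

Take $0\le\beta<\beta'\le\pi/2$, and integrate Eq. (8) over $|\theta|\ge\beta$ from height $z$ upward. Every point above the contour with $|\omega|>\beta+\pi/2$ is counted. Since $1-\cos\alpha\le\lambda^2/2\le z^2a^2/2$, we find

$$z^2\operatorname{area}B(\beta)\ \ge\ c\int_{|\omega|>\beta+\pi/2}h\,d\omega\ \ge\ c(\beta'-\beta)^2a^*(\beta'). \tag{15}$$

For the last step, use $h(\omega)\ge a(\theta)\max(\cos(\omega-\theta),0)$. Among $|\theta|\ge\beta'$, the integral of the second factor is least at $|\theta|=\beta'$, where it equals $1-\cos(\beta'-\beta)$.

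Now put $\delta=\pi/2-\beta$ and $A_j=z^2a^*(\pi/2-2^{-j}\delta)/\delta^2$. As $\operatorname{area}B(\beta)\le\pi a^*(\beta)^2$, Eq. (15) gives $A_{j+1}\le C4^jA_j^2$. If $A_0\le1/(4C)$, induction yields $A_j\le4^{-j}A_0$. This is impossible, because $a^*(\pi/2)>0$. Therefore, for every choice of the reference direction,

$$z^2a^*(\beta)\ge c\,(\pi/2-\beta)^2,\qquad 0\le\beta<\pi/2. \tag{16}$$

The contours leave every compact set, so $\max a\to0$ as $z\to z_1$. It follows that $z_1=\infty$.

For an upper bound, set $\Psi=\oint\lambda^3H^2d\theta$ and $S=\oint\lambda^2H\,d\theta$. By Eq. (14),

$$\Psi_z=2S-3\oint f\,\frac{H}{|x|}\,d\omega\ \ge\ 2S-C .$$

Equation (13) gives $\Psi\le zS$, so $(\Psi/z^2)_z\ge-C/z^2$. It also gives $\Psi/z^2\le\oint\lambda\,d\theta$, which tends to zero. Integrating back from infinity, we get $\Psi\le Cz$, and consequently $\int_{z/2}^zS\,dz\le Cz$ for $z\ge2z_0$.

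For each fixed $\theta$, Hölder's inequality gives

$$\Big(\frac z2\Big)^3\le\Big(\int_{z/2}^z(\sqrt H)_z\,dz\Big)^2\int_{z/2}^z\frac{dz}{\big((\sqrt H)_z\big)^2}\le 4H(z,\theta)\int_{z/2}^z\lambda^2H\,dz .$$

Dividing by $H$ and integrating in $\theta$, we conclude that

$$\int_B\frac{db_1\,db_2}{|b|}=\oint a\,d\theta\le\frac{C}{z^2}. \tag{17}$$

The two bounds together prevent $B$ from being long and thin. Choose $\theta=0$ where $a$ takes its maximum $a_m$, and let the $b_1$ axis point in this direction. Let $W$ be the maximum of $|b_2|$ on $B(\pi/4)$. We claim that $W\ge c/z^2$. There are two cases.

- If $a^*(\pi/4)$ is attained with $|\theta|\le3\pi/4$, then $W\ge a^*(\pi/4)/\sqrt2$, and Eq. (16) applies.
- Otherwise $a^*(\pi/4)=a^*(\pi/2)$. Since $\operatorname{area}B(\pi/4)\le4Wa^*(\pi/4)$, the claim follows from Eq. (15) with $\beta=\pi/4$ and $\beta'=\pi/2$.

Put $\varepsilon=c/z^2$. After a reflection, $B$ contains a point $(b_1,\varepsilon)$ with $-a_m\le b_1\le\varepsilon$. It also contains $0$ and $(a_m,0)$. If $a_m>2\varepsilon$, it therefore contains the rectangle $[\varepsilon,a_m/2]\times[0,\varepsilon/4]$.

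This rectangle contributes at least $(\varepsilon/8)\ln(a_m/2\varepsilon)$ to the integral in Eq. (17). Hence $a_m\le C/z^2$. Together with Eqs. (15) and (16), this proves that the rescaled body $\tilde B_z=z^2B_z$, with radial function $\tilde a=z^2a$, satisfies

$$\tilde a\le C,\qquad \operatorname{area}\tilde B_z\ge c. \tag{18}$$

## 5. The shape of a funnel at infinity

We now show that $\tilde B_z$ converges to the disk of radius $8$ centered at the origin.

By Eq. (18), $|x|\ge cz^2$ and $\lambda\le C/z$. Horizontal projection shortens curves, so $s\ge|x|-C$. On the other hand, the lift of a radial segment from the first contour to $x$ has length at most $|x|+\int\max_\theta\lambda\,dz\le|x|+C\ln z$. With Eqs. (5) and (9), this gives

$$r=|x|+O(\ln|x|),\qquad f=1+O(1/z),\qquad J=2V\big(1+O(1/z)\big). \tag{19}$$

Let $I=\oint\lambda^3H\,d\theta$. By Eqs. (14) and (19),

$$I_z=J-3\oint fh\,d\omega=-\tfrac12J+O(z^{-3}).$$

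Consider the quantity

$$\Lambda=zI-\frac{z^4}{32}\oint a^2d\theta=\oint\tilde a^2\Big(\zeta^3-\frac1{32}\Big)d\theta,$$

which is bounded by Eqs. (13) and (18). Since $a_z=-a/(z\zeta)$,

$$\begin{aligned}z\Lambda_z&=\oint\tilde a^2\Big(\zeta^3-\frac{\zeta^2}2-\frac18+\frac1{16\zeta}\Big)d\theta+O(1/z)\\&=\oint\tilde a^2\,\frac{(\zeta-\frac12)(\zeta^3-\frac18)}{\zeta}\,d\theta+O(1/z).\end{aligned} \tag{20}$$

The last integrand is at least $\tilde a^2(\zeta-\frac12)^2/(4\zeta)$. Thus

$$\int^\infty\frac{dz}z\oint\tilde a^2\,\frac{(\zeta-\frac12)^2}{\zeta}\,d\theta<\infty .$$

We also have $z(\tilde a^2)_z=4\tilde a^2(\zeta-\frac12)/\zeta$, and for $0<\varepsilon\le\frac14$,

$$\frac{|\zeta-\frac12|}{\zeta}\le4\varepsilon+\frac{(\zeta-\frac12)^2}{\varepsilon\zeta}.$$

It follows that the area of the symmetric difference of $\tilde B_z$ and $\tilde B_Z$ tends to zero as $Z\to\infty$, uniformly for $Z/2\le z\le2Z$.

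Take any sequence $Z_j\to\infty$. By Eq. (18) and Blaschke's selection theorem, a subsequence of $\tilde B_{Z_j}$ converges to a convex body $B_\infty$ with nonempty interior. By the preceding paragraph, $\tilde B_{\tau Z_j}\to B_\infty$ uniformly for $\frac12\le\tau\le2$.

The origin belongs to $B_\infty$, but it may lie on the boundary. Let $\Theta$ be the set of directions from the origin that point into the interior. By Eq. (16), $B_\infty$ lies in no sector of opening less than $\pi$. So $\Theta$ is the whole circle or an open half circle.

Let $1/G$ be the radial function of $B_\infty$ on $\Theta$. Then

$$H^j(\tau,\theta)=Z_j^{-2}H(\tau Z_j,\theta)\longrightarrow\tau^2G(\theta)$$

locally uniformly on $(\frac12,2)\times\Theta$. By convexity in $\tau$, the $\tau$ derivatives also converge locally uniformly, so $\zeta\to\frac12$ there. Integrate Eq. (14) over $1\le\tau\le\frac32$, marking rescaled quantities with $j$:

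$$\int\frac{f\rho^j}{|x^j|^3}\,d\tau\longrightarrow\frac1{8G^3}\int\frac{d\tau}{\tau^4}\qquad\text{locally uniformly on }\Theta.$$

Locally bounded support functions have locally bounded derivatives, so $|x^j|$ is locally bounded. Hence the nonnegative measure $G+G''$ has locally bounded density, and $G\in C^1$. Convexity now gives $H^j_\theta\to\tau^2G'$ locally uniformly, while $\rho^j\to\tau^2(G+G'')$ weakly. In the limit,

$$\frac{G^3(G+G'')}{(G^2+G'^2)^{3/2}}=\frac18. \tag{21}$$

The left side is the curvature of the curve with polar equation $1/G$. Therefore $B_\infty$ is a disk $D$ of radius $8$, or a part of $D$ cut off by a line through the origin.

To exclude the second possibility, note that $z^2J=\oint\zeta^2\tilde a^2d\theta\to\frac12\operatorname{area}B_\infty$ along $z=Z_j$. By Eq. (19), the area of $B_\infty$ is four times its perimeter. The isoperimetric inequality then makes the perimeter at least $16\pi$, so $B_\infty=D$.

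It remains to find the center $b_0$ of $D$, where $|b_0|\le8$. We evaluate both sides of Eq. (12) at $z=Z_j$.

Since $P_z/H_z=w/\cos\alpha\to1$ uniformly, $P/H\to1$ uniformly. Hence $1-\cos\alpha=\frac12\zeta^2z^2P^{-2}(1+o(1))$. Also, $z^2|P+iT|P^{-2}d\theta$ is $1+o(1)$ times $z^2a^2|x|\,d\theta$, which is the arc length element $d\ell$ of $\partial\tilde B_z$.

Now $T=P_\theta/\cos\alpha$, and integration by parts gives

$$\oint e^{i\theta}(P+iP_\theta)P^{-2}d\theta=0 .$$

The left side of Eq. (12) is therefore at most $C\oint|\zeta^2-\frac14|\,d\ell+o(1)$ in modulus. This tends to zero. Indeed $\zeta\to\frac12$ on compact subsets of $\Theta$, and these account for all but an arbitrarily small part of the length of $\partial D$, hence eventually of $\partial\tilde B_z$.

On the right side, $1-w=|x|^{-1}+O(|x|^{-2}\ln|x|)$. A convex curve has length at most $2\pi L$ inside a disk of radius $L$, so a dyadic sum shows that the error term contributes $o(1)$. The main term is $-i\oint dx/|x|=\oint e^{i\omega}\ln h\,d\omega$. Thus

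$$\oint e^{i\omega}\ln(z^2h)\,d\omega\longrightarrow0. \tag{22}$$

Measure $\omega$ from the direction of $b_0$, so that $z^2h\to8+|b_0|\cos\omega$ uniformly. The functions $\cos\omega\,\ln(z^2h)$ are uniformly bounded below. Fatou's lemma and Eq. (22) give

$$\oint\cos\omega\,\ln(8+|b_0|\cos\omega)\,d\omega\le0,$$

which forces $b_0=0$.

The sequence $Z_j$ was arbitrary. We have proved that, uniformly in $\theta$ as $z\to\infty$,

$$\frac{8H}{z^2}\to1,\qquad \frac{z\alpha}{4}\to1,\qquad \frac PH\to1,\qquad \frac rH\to1. \tag{23}$$

## 6. Exact symmetry near infinity

In this section we construct a quantity that measures the departure from $X_0$, tends to zero, and yet is nondecreasing. The difficulty is that Eq. (23) gives no pointwise control of $\rho$.

Angle brackets will denote averages over $\theta$. Let $R=\langle\rho\rangle=\langle H\rangle$, so that $R_z=\langle\cot\alpha\rangle$, and let a dot denote $d/d\ln R$. Define $\alpha_0(R)$ by $\cos\alpha_0=w(R)$, and write

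$$P=R(1+p),\qquad T=Rq,\qquad \alpha=\alpha_0(1+y),$$

$$U=\langle p^2+\tfrac12q^2\rangle,\qquad Y=\langle y^2\rangle,\qquad \mathcal N=U+Y .$$

By Eq. (23), $p$, $q$ and $y$ tend to zero uniformly.

We remove $\rho$ from our averages by integrating by parts. For a function $F(P,T)$, let $\mathcal F=\int_0^TF\,dT$. Equation (10) gives $FT_\theta=\partial_\theta\mathcal F-\mathcal F_PT\cos\alpha$, and hence

$$\langle Fw\rho\rangle=\langle\widehat F\cos\alpha\rangle,\qquad \widehat F=PF-T\mathcal F_P. \tag{24}$$

We shall need the following cases:

$$\widehat 1=P,\qquad \widehat{P/r^2}=1,\qquad \widehat{P/r^3}=\frac r{P^2},\qquad \widehat{r^{-3}}=\frac1{Pr}+\frac{2T^2}{P^3r}. \tag{25}$$

Each function to be averaged is now a smooth function of $(p,q,y)$. After normalization by a power of $R$, it converges with all derivatives to the expression obtained from the leading terms $1-w\sim1/r$, $\kappa\sim r^{-3}$ and $\alpha_0^2\sim2/R$. Its Taylor coefficients are independent of $\theta$ and differ by $o(1)$ from their limits, and the cubic remainder has average $o(\mathcal N)$. When $F$ is even in $T$, there is no term linear in $q$. The constant terms in the identities below cancel exactly, because $X_0$ satisfies the same identities.

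First we determine the averages of $p$ and $y$. Apply Eq. (24) to $R=\langle\rho\rangle$, with $F=1/w$, and to Eq. (11), with $F=P/(r^2w)$. In the second identity, cancel the leading term $1$ and multiply by $R$. The limiting forms of the two identities are

$$\langle1+p\rangle=1,\qquad \big\langle(1+y)^2\big\rangle=\Big\langle\frac{\sqrt{(1+p)^2+q^2}}{(1+p)^2}\Big\rangle .$$

On expansion they give $\langle p\rangle=0$ and $2\langle y\rangle+\langle p\rangle=U-Y$, up to errors $o(|\langle p\rangle|+|\langle y\rangle|+\mathcal N)$. Therefore

$$\langle p\rangle=o(\mathcal N),\qquad \langle y\rangle=\tfrac12(U-Y)+o(\mathcal N). \tag{26}$$

Next, Eq. (12) constrains the first harmonics. Since $q=p_\theta/\cos\alpha$, its left side divided by $2\pi$ is

$$\langle e^{i\theta}(p+iq+2y)\rangle+o(\sqrt{\mathcal N})=\langle e^{i\theta}(2p+2y)\rangle+o(\sqrt{\mathcal N}).$$

Because $\langle e^{i\theta}\rho\rangle=0$, its right side divided by $2\pi$ is $\langle e^{i\theta}Fw\rho\rangle$ with $F=w(R)/w(r)-1$. Here $RF=-p+o(|p|+|q|)$. Insert $w\rho=P\cos\alpha+T_\theta$. The term containing $T_\theta$ is

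$$-\langle e^{i\theta}(i\mathcal F+\mathcal F_PT\cos\alpha)\rangle=O(\mathcal N),$$

and the other term is $-\langle e^{i\theta}p\rangle+o(\sqrt{\mathcal N})$. Thus

$$\langle e^{i\theta}(3p+2y)\rangle=o(\sqrt{\mathcal N}). \tag{27}$$

Now let $\Pi(\alpha)=\int_0^\alpha\sin^2\alpha'\,d\alpha'$ and $\Pi_0=\Pi(\alpha_0)$. Equation (8) says that $\Pi_z=-\kappa\rho$. Since $\kappa=r^{-1}w\,dw/dr$, we also have

$$\dot\Pi_0=-R^2\kappa(R)\tan\alpha_0=-\big(\tfrac32+o(1)\big)\Pi_0 .$$

Define

$$\mathcal E=\frac23\Big(\frac{\langle\Pi\rangle}{\Pi_0}-1\Big),\qquad \mathcal C=\frac{\langle(P-\langle P\rangle)\Pi\rangle}{3R\,\Pi_0}.$$

The limiting form of $\Pi/\Pi_0$ is $(1+y)^3$, so Eq. (26) gives

$$\mathcal E=U+Y+o(\mathcal N),\qquad \mathcal C=\langle py\rangle+o(\mathcal N). \tag{28}$$

To differentiate $\mathcal E$, use Eqs. (24)–(26) with $F=\kappa/w$. Up to errors $o(\mathcal N)$,

$$\frac{\langle\kappa\rho\rangle}{R\kappa(R)}=1+3U,\qquad \frac{\langle\cot\alpha\rangle}{\cot\alpha_0}=1-\langle y\rangle+Y=1-\tfrac12U+\tfrac32Y .$$

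Hence

$$\dot{\mathcal E}=\frac{2\dot\Pi_0}{3\Pi_0}\left[\frac{\langle\kappa\rho\rangle}{R\kappa(R)}\,\frac{\cot\alpha_0}{\langle\cot\alpha\rangle}-\frac{\langle\Pi\rangle}{\Pi_0}\right]=3Y-2U+o(\mathcal N). \tag{29}$$

For $\mathcal C$ we have

$$\dot{\mathcal C}=\big(\tfrac12+o(1)\big)\mathcal C+\frac{\langle P_z(\Pi-\langle\Pi\rangle)\rangle}{3\Pi_0R_z}-\frac{\langle(P-\langle P\rangle)\kappa\rho\rangle}{3\Pi_0R_z}.$$

By Eq. (10), $P_z\tan\alpha_0=1-y+o(|p|+|q|+|y|)$, so the middle term is $-Y+o(\mathcal N)$. For the last term, apply Eq. (24) with $F=(P-\langle P\rangle)\kappa/w$, holding $\langle P\rangle$ fixed:

$$\frac{\langle(P-\langle P\rangle)\kappa\rho\rangle}{R^2\kappa(R)}=\big\langle(p-\langle p\rangle)(1-2p)-q^2\big\rangle+o(\mathcal N)=-2U+o(\mathcal N).$$

Since $R^2\kappa(R)/(3\Pi_0R_z)\to\frac12$, we obtain

$$\dot{\mathcal C}=\tfrac12\langle py\rangle-Y+U+o(\mathcal N). \tag{30}$$

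The quantity we seek is $Q=\mathcal E+\frac73\mathcal C$. By Eqs. (28)–(30),

$$\begin{aligned}Q&=Y+\tfrac73\langle py\rangle+U+o(\mathcal N),\\ \dot Q&=\tfrac23Y+\tfrac76\langle py\rangle+\tfrac13U+o(\mathcal N).\end{aligned} \tag{31}$$

Expand $p$ and $y$ in Fourier series with coefficients $p_n$ and $y_n$. Then $U=\sum(1+n^2/2)|p_n|^2+o(\mathcal N)$. The terms with $n=0$ are $O(\mathcal N^2)$ by Eq. (26). The others behave as follows.

- The first form in Eq. (31) is uniformly positive definite for $|n|\ge1$, because $(7/6)^2<3/2$.
- The second form is uniformly positive definite for $|n|\ge2$, because $(7/12)^2<2/3$.
- For $n=\pm1$, Eq. (27) gives $y_n=-\frac32p_n+o(\sqrt{\mathcal N})$. The second form then equals $(\frac32-\frac74+\frac12)|p_n|^2=\frac14|p_n|^2$, up to $o(\mathcal N)$.

Thus $Q\ge c\mathcal N$ and $\dot Q\ge c\mathcal N$ for large $z$. But $Q\to0$ as $z\to\infty$. It follows that $\mathcal N=0$ for all large $z$.

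The high contours are therefore parallels, with $\rho=r=R$ and $\alpha=\alpha_0(R)$. They are circles, and they are coaxial because $H_z$ is independent of $\theta$. Moreover $E_1=\partial_s$, and comparison of connection forms gives $d\phi=d\theta$. So, after an isometry of $\mathbb R^3$, $X=X_0$ for large $s$.

## 7. Continuation toward the throat

Let $L,M,N$ be the components of the second fundamental form of $X$ in the frame $(\partial_s,r^{-1}\partial_\phi)$. The Gauss and Codazzi equations are

$$LN-M^2=K,\qquad (rN)_s=M_\phi+wL,\qquad (r^2M)_s=rL_\phi. \tag{32}$$

For $X_0$ the components are $N_0=\sqrt{1-w^2}/r$, $M_0=0$ and $L_0=K/N_0$.

Let $\sigma\ge s_1$ be the least value such that $X=X_0$ for $s>\sigma$, and suppose that $\sigma>s_1$. Then $g_1=r(N-N_0)$ and $g_2=r^2M$ vanish to infinite order at $s=\sigma$, and $N>0$ nearby. The Gauss equation gives

$$L-L_0=-\frac{K}{rN_0^2}\,g_1+\mathcal R,$$

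where $\mathcal R$ is a smooth function of $(s,g_1,g_2)$ vanishing to second order at $g=0$. Consequently, for every $j$,

$$|\mathcal R|+|\mathcal R_\phi|\le C_j|\sigma-s|^j|g| .$$

The Codazzi equations become

$$\partial_sg_1=r^{-2}\partial_\phi g_2+w(L-L_0),\qquad \partial_sg_2=-KN_0^{-2}\partial_\phi g_1+r\mathcal R_\phi .$$

For $s$ slightly less than $\sigma$, the curvature has a constant sign $\epsilon$, and $|K|$ is a power of $\sigma-s$ times a smooth positive function. Put

$$\gamma=\frac{r\sqrt{|K|}}{N_0},\qquad \Gamma=(\gamma g_1,\ g_2),\qquad \eta=\int_s^\sigma\frac{\gamma}{r^2}\,ds .$$

Then $\eta\asymp(\sigma-s)\gamma$ and $|\gamma_s|\le C\gamma/(\sigma-s)$. It follows that

$$|\Gamma_\eta-\mathcal A\Gamma|\le\frac{C}{\eta}|\Gamma|,\qquad \mathcal A\Gamma=(-\partial_\phi\Gamma_2,\ \epsilon\,\partial_\phi\Gamma_1), \tag{33}$$

and $\Gamma$ vanishes to infinite order at $\eta=0$.

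The operator $\mathcal A$ is symmetric or antisymmetric, and Fourier series give it an orthonormal basis of eigenfunctions. Let $\nu$ be an eigenvalue. Let $\psi(\eta)$ vanish to infinite order at $0$ and vanish for large $\eta$, and put $\psi_k=\eta^{-k}\psi$. Then

$$\eta^{-k}(\psi'-\nu\psi)=\big(\psi_k'-i\operatorname{Im}\nu\ \psi_k\big)+\big(k/\eta-\operatorname{Re}\nu\big)\psi_k .$$

Square and integrate. After an integration by parts, the cross term equals $k\int\eta^{-2}|\psi_k|^2d\eta$. Summing over the eigenfunctions gives the Carleman inequality

$$k\,\|\eta^{-k-1}\chi\Gamma\|^2\le\|\eta^{-k}(\partial_\eta-\mathcal A)(\chi\Gamma)\|^2. \tag{34}$$

Here the norms are those of $L^2(d\eta\,d\phi)$, and $\chi(\eta)$ is a cutoff equal to $1$ on $[0,\delta]$ and to $0$ beyond $2\delta$, with $\delta$ small.

By Eq. (33), for large $k$ we get $\|\eta^{-k-1}\chi\Gamma\|\le\|\eta^{-k}\chi'\Gamma\|\le C\delta^{-k}$. Letting $k\to\infty$ shows that $\Gamma=0$ for $\eta<\delta$. The two immersions thus have the same second fundamental form somewhat below $s=\sigma$, and they coincide there by the fundamental theorem of surface theory. This contradicts the choice of $\sigma$ and proves part (a).

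If $s_1>s_-$, then $|w(s_1)|=1$. By continuity $N=M=0$ on that parallel, and the Gauss equation gives $K(s_1)=0$. This proves part (b). $\square$

## 8. Constant Kruskal time embeddings before and after separation

For $v(u)=v_0$, Eqs. (3) and (4) give

$$\mu=1-v_0^2e^{-r/2},\qquad K=\frac{v_0^2e^{-r/2}(1+r/2)-1}{r^3}. \tag{35}$$

The curvature is analytic and not identically zero, so the theorem applies. The condition $|w|<1$ is equivalent to $\mu>0$, which holds everywhere if $|v_0|\le1$. If $|v_0|>1$, it holds exactly for $r>r_0=2\ln v_0^2$, and $K=1/(2r_0^2)\ne0$ at $r=r_0$. We obtain the following classification.

**Corollary.** *Consider smooth isometric immersions in $\mathbb R^3$ of the equatorial surface at Kruskal time $v_0$, up to isometries of $\mathbb R^3$.*

*(i) If $|v_0|<1$, the only immersion that is a funnel at one or both ends is the surface of revolution. For $v_0=0$ this is Flamm's paraboloid.*

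*(ii) If $|v_0|=1$, the same holds for each of the two components.*

*(iii) If $|v_0|>1$, the region $r>r_-$ of either component has a funnel immersion if and only if $r_-\ge2\ln v_0^2$. The immersion is then the surface of revolution.*

**Remark.** Some hypothesis at infinity is needed. For an integer $k\ge2$ with $k>\sup|w|$, the map

$$\Big(\frac rk\cos k\phi,\ \frac rk\sin k\phi,\ \int\sqrt{1-w^2/k^2}\,ds\Big)$$

is an isometric immersion that wraps $k$ times around its axis. Such maps contradict uniqueness in (i) and (ii), and in (iii) they exist for every $r_->0$.

At the singularity itself no hypothesis is needed. Collas and Klein reach $r=0$ by making the slice tangent to the hyperbola $v^2-u^2=1$. This tangency cannot be avoided.

**Proposition.** *Suppose that a slice is smooth and has $|v'|<1$ up to a point where it meets the singularity transversally, as does $v=v_0$ for $|v_0|>1$. Then no region $0<r<\delta$ of its equatorial surface adjacent to that point has a smooth isometric immersion in $\mathbb R^3$.*

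To prove this, note that transversality means $u-vv'\ne0$ at the meeting point. By Eq. (4), $rw^2$ has a positive limit and a bounded $r$ derivative as $r\to0$. Taking $s$ to increase with $r$, we find $w\to\infty$ and $K>0$ near the singularity.

For an immersion we may then choose the normal so that $L,N>0$. Let a bar denote the average over $\phi$. The Cauchy–Schwarz inequality and Eq. (32) give $\bar L\bar N\ge K$ and $(r\bar N)_s=w\bar L$. Hence

$$\frac{d}{ds}\big[(r\bar N)^2+w^2\big]=2rw\,(\bar L\bar N-K)\ge0 .$$

So $w$ stays bounded as $r\to0$, a contradiction. $\square$

## 9. Concluding remarks

Among funnels, the rotational symmetry of the wormhole diagrams follows from the metric. A qualitative condition on one end fixes the whole surface, including the throat and the second universe. After separation, it also fixes the radius at which the diagram must stop.

The proof uses the field equations only through the behavior of the end. After rescaling the mass to $1$, it applies equally to other spherically symmetric slices with such ends, including the static Reissner–Nordström slices of positive mass.

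We have not settled whether the funnel condition can be replaced by the sole requirement that $X$ have no self-intersections. The counterexamples in Sec. 8 are not embedded, while our argument uses the convexity of the contours throughout Secs. 4 and 5.
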